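# Extension operators on randomly perforated domains from a single vector field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heida introduced extension operators from $W^{1,p}$ to $W^{1,r}$, $r<p$, for stationary random domains whose boundary regularity, holes and inner distances are controlled only by moments. We give a short construction from one Lipschitz vector field, one mollification and the maximal theorem. It requires a single inequality between the exponents, which is optimal up to the case of equality. Heida's main extension theorem follows whenever its exponents satisfy this inequality, and it is false as printed whenever the strict reverse inequality holds. We also treat statistically harmonic domains.

## 1 Introduction

Stochastic homogenization goes back to Kozlov [Ko] and to Papanicolaou and Varadhan [PV]. On a perforated domain the solutions live on sets that change with the scale, and compactness is usually obtained by extending them into the holes. Uniformly bounded extensions exist for periodic holes [CS, ACDP] and for uniformly Lipschitz, uniformly bounded random holes [GK]. Heida [H] replaced these uniform bounds by moment conditions, at the price of a loss of integrability.

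### The Problem

Let $d\ge2$ and let $\mathbf P\subset\mathbb R^d$ be a stationary random open set. We write $B_R=B_R(0)$, and $u\in W^{1,p}_{\rm loc}(\mathbf P)$ means that $u\in W^{1,p}(\mathbf P\cap B_R)$ for all $R$.

**Problem 1.1.** Let $1\le r<p\le\infty$. For almost every realization, find a constant $C(\omega)$ and a linear operator $\mathcal U:W^{1,p}_{\rm loc}(\mathbf P)\to W^{1,r}_{\rm loc}(\mathbb R^d)$, with $\mathcal Uu=u$ on $\mathbf P$, such that
$$
\begin{aligned}
R^{-d/r}\|\mathcal Uu\|_{L^r(B_R)}&\le C(\omega)\,R^{-d/p}\|u\|_{L^p(\mathbf P)},\\
R^{-d/r}\|\nabla\mathcal Uu\|_{L^r(B_R)}&\le C(\omega)\,R^{-d/p}\|\nabla u\|_{L^p(\mathbf P)}
\end{aligned}\tag{1.1}
$$
for all $R\ge1$ and all $u\in W^{1,p}(\mathbf P)$ vanishing outside $B_R$.

For a bounded domain $\mathbf Q$, the estimates on $n\mathbf Q$ in [H] follow by extending $u$ by zero and taking $R=C_{\mathbf Q}\,n$.

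### $(\delta,M)$-Regularity and the Stretch Factor

**Definition 1.2.** $\mathbf P$ is *locally $(\delta,M)$-regular* if for every $\xi\in\partial\mathbf P$ there are $0<\delta_\xi\le1\le M_\xi$ and orthonormal coordinates in which $\mathbf P$ coincides in $B_{\delta_\xi}(\xi)$ with the region above the graph of an $M_\xi$-Lipschitz function. We fix such charts and put
$$\rho_\xi:=\delta_\xi/M_\xi,\qquad \mathbf N:=\mathbf P\cap\bigcup_\xi B_{\delta_\xi}(\xi).$$
A *gauge* is a locally bounded Borel function $w\ge0$ with $w\ge1/\rho_\xi$ on $B_{\rho_\xi}(\xi)$ for every $\xi$.

As in [H], let $\mathbb X=(x_j)$ be a point process with mutual distances at least $2\mathfrak r$ and $B_{\mathfrak r/2}(x_j)\subset\mathbf P$. We choose the unit of length so that $\mathfrak r=16$. Let $G_j$ be the Voronoi cell of $x_j$, let $d_j\ge32$ be its diameter, and let $u_j$ be the mean of $u$ over $B_1(x_j)$.

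**Definition 1.3.** The *stretch factor* $S_j$ is the infimum of all $S\ge1$ such that every $y\in\mathbf P$ with $\operatorname{dist}(y,G_j)<2d_j$ can be joined to $x_j$ in $\mathbf P$ by a curve of length at most $Sd_j$.

Throughout, $\mathbf P$ is almost surely locally $(\delta,M)$-regular with a gauge $w$, and $(\mathbf P,\mathbb X,w)$ is stationary, at least under shifts in $32\mathbb Z^d$. We put $T:=[0,32)^d$ and $\Delta:=\operatorname{dist}(\cdot,\mathbb X)$.

**Assumption 1.4.** For exponents $\beta,b,a\in(1,\infty)$,
$$
\text{(A1)}\ \ \mathbb E\int_Tw^\beta<\infty,\qquad
\text{(A2)}\ \ \mathbb E\int_T\Delta^b<\infty,\qquad
\text{(A3)}\ \ \mathbb E\sum_{x_j\in T}S_j^a<\infty .
$$

### Construction of Extension Operators

**Step 1: the boundary.** A weighted sum of the chart directions is a globally Lipschitz vector field that points into $\mathbf P$. Averaging along it gives an extension $\mathcal E$ to a thin collar.

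**Step 2: the holes.** Let $v$ be a mollification of $\sum_ju_j1_{G_j}$. An estimate along curves bounds $u-v$ and $\nabla v$ by $\nabla u$.

**Step 3: gluing.** We put $\mathcal Uu:=v+\mathcal E(u-v)$.

To state the result, define
$$
\frac1\gamma:=\frac1a+\frac1b+\frac d{ab},\qquad p_*:=p\Big(1-\frac{d-1}\beta\Big)_+ ,
$$
with $p_*:=\infty$ if $p=\infty$, and $1/0:=\infty$.

**Theorem 1.5.** *Let $1\le r<p\le\infty$.*

*(a) Under Assumption 1.4, Problem 1.1 has a solution if*
$$
\frac1\beta+\frac1\gamma+\frac1{p_*}\Big(1+\frac{d-1}\gamma\Big)<\frac1r .\tag{1.2}
$$

*(b) If the left side of (1.2) exceeds $1/r$, there is a stationary ergodic connected geometry that satisfies Assumption 1.4 and for which Problem 1.1 has no solution.*

Connectedness can also be measured by local Poincaré constants. Put $A_k:=B_{4d_k}(x_k)$. Following [H], call $\mathbf P$ *statistically $s$-harmonic* if there are numbers $C_k$ and sets $A_k'$ such that
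$$\int_{A_k\cap\mathbf N}|u-u_k|^s\le C_k\int_{A_k'\cap\mathbf P}|\nabla u|^s\quad\text{for all }u\text{ and }k.$$

**Theorem 1.6.** *Let $1\le r<s<p\le\infty$ and $q:=p/(p-s)$. Let $\mathbf P$ be statistically $s$-harmonic, and let $Z:=\sum_kd_k^{d+r-1}C_k1_{A_k'}$ satisfy $\sup_{R\ge1}R^{-d}\int_{B_R}Z^q<\infty$ almost surely. Then Problem 1.1 has a solution if (A1) and (A2) hold with*
$$b>q(2d+r-1),\qquad \beta>\frac{sr}{s-r}\cdot\frac b{b-(2d+r-1)} .$$

### Discussion: Relation to Earlier Work

The extension theorem on which the homogenization in [H] rests is Theorem 1.9 there. By Lemma 2.3, its hypotheses imply Assumption 1.4 with
$$
\begin{gathered}
\beta=\frac{sr}{s-r},\qquad a=1+d(q+1)+q\,\frac{s-1}s+r(q-1),\\
b=\max\Big\{a+dq,\ 1+2d+\frac{r(d-1)+drs}{s-r}\Big\}.
\end{gathered}\tag{1.3}
$$
Theorem 1.5(a) therefore proves its estimates, for a different operator, whenever these exponents satisfy (1.2). An example is $d=3$, $p=2$, $r=1$, $s=1.05$.

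**This restriction cannot be removed.** By Theorem 1.5(b) and Remark 5.1, the printed statement fails when (1.2) is strictly reversed. This happens for $p=\infty$ and $s\ge2d+2$, and also for $p<\infty$ and $sr/(s-r)\le d-1$. In estimate (7.3) of [H], Hölder's inequality gives the length of a path to the power $s-1$ rather than $(s-1)/s$, and the narrowing of the tube around the path is not accounted for. We leave open the case of equality in (1.2).

Theorem 1.6 gives the other main theorem, [H, Theorem 1.7], for functions with the boundary condition of Problem 1.1. If $\delta$ and $M$ are uniform, nothing is added to its hypotheses. Otherwise we add (A1), for which $\beta=2sr/(s-r)$ suffices. A moment of this kind occurs in [H, Theorem 6.10], and for $r>1$ some such condition is necessary (Remark 5.2).

Heida later reworked the construction in [H1], and [H3] gives sufficient conditions in terms of four geometric parameters. The present proof uses no lemma from these papers. It needs no reflections, no partition of unity on the boundary, no graph of admissible paths and no separate moment of $M$.

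Several ideas are classical. Averaging along a transversal direction is Stein's method [S, Chapter VI]. Transversal fields that push a bounded Lipschitz domain into itself appear in [HMT, EG]. Chains of balls are standard [HK], and Morrey's inequality on well-chosen spheres goes back to Gehring [G]. Filling the holes with Voronoi averages is taken from [H].

### Notes

**Structure of the article.** Section 2 collects tools and translates the hypotheses of [H]. Section 3 constructs $\mathcal E$. Section 4 proves Theorems 1.5(a) and 1.6. Section 5 contains the counterexamples.

**A remark on notation.** $B_t(A)$ is the open $t$-neighbourhood of $A$, and $\langle f\rangle_A$ is the mean of $f$ over $A$. Constants in $\lesssim$ may depend on $d$, the exponents and the realization. They never depend on $u$, $R$ or the point considered.

## 2 Preliminaries

### 2.1 Standard Tools

Besides the Poincaré and Morrey inequalities, we use four classical facts.

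- The uncentred maximal function $f^*(x):=\sup_{B\ni x}\langle|f|\rangle_B$, where $B$ runs over balls, satisfies $\|f^*\|_{L^t}\lesssim\|f\|_{L^t}$ for $t>1$ [S, Chapter I].
- If every point of a bounded set is the centre of a given ball of radius at most $1$, then a subfamily covers the set with overlap at most $C(d)$ (Besicovitch, see [M, Chapter 2]).
- Restrictions of functions in $C_c^\infty(\mathbb R^d)$ are dense in $W^{1,t}(\mathbf P)$ for $t<\infty$, because $\mathbf P$ has the segment property [AF, Theorem 3.22].
- The averages over centred cubes of an integrable $\mathbb Z^d$-stationary field converge almost surely, and hence are bounded [Kr, Chapter 6].

### 2.2 Large-Scale Averages

For fixed $R\ge1$ put
$$[f]_t:=\sup_{R'\ge R}\langle|f|^t\rangle_{B_{R'}}^{1/t}.$$
These quantities increase with $t$ and obey Hölder's inequality. We write $f\in\mathfrak B^t$ if $[f]_t$ is finite for $R=1$. It is then bounded uniformly in $R$. By the ergodic theorem, (A1) and (A2) give $w\in\mathfrak B^\beta$ and $\Delta\in\mathfrak B^b$ almost surely.

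**Lemma 2.1.** *For $t>1$ we have $[f^*]_t\lesssim[f]_t$.*

*Proof.* Let $R'\ge R$. A ball of radius $l$ that meets $B_{R'}$ lies in $B_{3\max\{l,R'\}}$. Hence $f^*\le(f1_{B_{3R'}})^*+3^d[f]_1$ on $B_{R'}$, and the maximal theorem applies. ∎

**Lemma 2.2.** *Under (A2), almost surely $d_j\lesssim\Delta^*$ on $B_{6d_j}(x_j)$. If (A3) also holds, then almost surely*
$$L:=\sum_jS_jd_j1_{G_j}\in\mathfrak B^\gamma .$$

*Proof.* If $y\in G_j$ and $l=|y-x_j|$, then $\Delta\ge l/2$ on $B_{l/2}(y)$. Since $\Delta\in\mathfrak B^b$, the cell is bounded. Choosing $l\ge d_j/3$ gives the first claim.

Let $\tilde S:=\sum_jS_jd_j^{-d/a}1_{G_j}$. A cell that meets $B_R$ has $|x_j|\le2R+\Delta(0)$. The ergodic theorem therefore gives
$$\int_{B_R}\tilde S^a\lesssim\sum_{|x_j|\le2R+\Delta(0)}S_j^a\lesssim R^d.$$
Since $L\lesssim\tilde S\,(\Delta^*)^{1+d/a}$, Lemma 2.1 and Hölder's inequality finish the proof. ∎

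### 2.3 The Hypotheses of [H]

The next lemma only compares the two formulations. It is not used in Sections 3 and 4.

**Lemma 2.3.** *The hypotheses of [H, Theorem 1.9] imply Assumption 1.4 with the exponents (1.3). Those of [H, Theorem 1.7] imply all hypotheses of Theorem 1.6 except (A1), with $b>2q(2d+r-1)$.*

*Proof. The gauge.* Let $M_t(\xi)$ be the Lipschitz constant of $\partial\mathbf P$ in $B_t(\xi)$. In [H], $\rho(\xi)$ is the supremum of $t/\sqrt{4M_t(\xi)^2+2}$ over the admissible radii $t$, and $\hat\rho(\xi)\le8$ is the smallest radius at which this supremum is reached. Thus $\rho\le\hat\rho$ and $M_{\hat\rho/8}\le\hat\rho/(2\rho)$. The function $\rho$ is positive. It is $1$-Lipschitz, because a chart restricts to a chart at any nearby point. Finally,
$$\rho_{\rm bulk}(x)^{-1}=\sup\{\rho(\xi)^{-1}:|x-\xi|<\rho(\xi)/8\},\qquad\sup\emptyset:=0 .$$

The boundary layer of [H] is $\bigcup_kB_{\hat\rho(p_k)/8}(p_k)$, where the balls $B_{\rho(p_k)/32}(p_k)$ cover $\partial\mathbf P$. For $\xi$ in the $k$-th covering ball, take $\delta_\xi=\hat\rho(p_k)/32$ and $M_\xi=\hat\rho(p_k)/\rho(p_k)$. Then $\mathbf N$ lies in that layer and $w:=32/\rho_{\rm bulk}$ is a gauge. So (A1) is one of the two alternatives in [H, Assumption 1.8].

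The other alternative, with the undefined $p_1$ there read as $s$, says that for some $\tilde\beta>\beta$
$$\mathbb E\int_{T\cap\partial\mathbf P}\rho^{1-\tilde\beta}\,d\mathcal H^{d-1}<\infty,\qquad\mathbb E\,\tilde M^{(d-2)\beta/(\tilde\beta-\beta)}<\infty.$$
Here $\tilde M(x)\ge1+M_{\rho(\xi)/8}(\xi)$ whenever $|x-\xi|<\rho(\xi)/8$.

An $M$-Lipschitz graph through $\xi$ has area $\gtrsim\int_0^t(l/(1+M))^{d-2}\,dl$ in $B_t(\xi)$. To see this, use polar coordinates in the base: a point of the graph at distance $l$ from $\xi$ has base radius at least $l/(1+M)$. Taking $t=\rho(\xi)/8$ gives, where $w>0$,
$$w^{\tilde\beta}\tilde M^{2-d}(x)\lesssim\int_{\partial\mathbf P}\rho(\zeta)^{1-d-\tilde\beta}\,1_{\{|x-\zeta|<\rho(\zeta)\}}\,d\mathcal H^{d-1}(\zeta).$$
By Fubini's theorem the left side has finite mean. Hölder's inequality now gives (A1).

*The cells.* Cone mixing with function $f$ gives $\mathbb P(\Delta(0)\ge k)\le f(k)$. Hence the series $\sum_kk^{b-1}f(k)<\infty$ in either theorem gives (A2). In [H, Theorem 1.7] the exponent is
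$$b=1+d(q+1)+(d+1)(2r+2)q+r(q-1)>2q(2d+r-1).$$
The sets $\mathfrak A_{3,k}$ used there contain $A_k$, and the weight of $C_k$ exceeds $d_k^{d+r-1}$.

*The stretch factor.* Let $\mathsf S_j$ be the stretch factor of [H]. The graph vertices in $B_{2d_j+8}(G_j)\cap\mathbf P$ are joined to $x_j$ in $\mathbf P$ by paths of length at most $\mathsf S_jd_j$. Every $y\in\mathbf P$ lies in an interior ball of radius at most $8$ centred at a vertex, or in a boundary covering ball that contains a vertex in $\mathbf P$. It is joined to that vertex by one segment, or by three segments in the chart. Thus $S_j\le\mathsf S_j+C$. The double series in [H, Assumption 1.8] is a product, and its factor $\sum_NN^{a-1}f_S(N)$ gives (A3). ∎

## 3 Extension Properties from $(\delta,M)$-Regularity

This section is deterministic. Fix $\eta\in(0,1)$.

### 3.1 An Inward Vector Field

**Lemma 3.1.** *There are $c\in(0,1)$ and a $\frac12$-Lipschitz field $V:\mathbb R^d\to B_1$ with the following properties. Put $h_\xi:=c\rho_\xi^{1+\eta}$ and $F_\sigma:=\mathrm{id}+\sigma V$. For $0<\sigma\le1$:*

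*(i) $F_\sigma(\mathbf P)\subset\mathbf P$.*

*(ii) If $\xi\in\partial\mathbf P$ and $|x-\xi|<\sigma h_\xi$, then $B_{\sigma h_\xi}(F_\sigma x)\subset\mathbf P$ and $F_\sigma x\in\mathbf N$.*

*Proof.* Round $\delta_\xi$ down and $M_\xi$ up to powers of two, which only affects $c$. Let $e_\xi$ be the upward unit vector of the chart. The Lipschitz bound gives
$$y+t\Big(e_\xi+\frac z{2M_\xi}\Big)\in\mathbf P\quad\text{for }y\in\overline{\mathbf P}\cap B_{\delta_\xi/2}(\xi),\ \ 0<t\le\frac{\delta_\xi}4,\ \ |z|\le1.\tag{3.1}$$

For each dyadic pair $(\delta,M)$, choose a maximal $\delta/8$-separated subset of the boundary points that have this pair. With $\zeta$ running over all chosen points, set
$$V:=\sum_\zeta\psi_\zeta e_\zeta,\qquad\psi_\zeta(x):=c_0\,\rho_\zeta^\eta\,\big(\delta_\zeta/4-|x-\zeta|\big)_+ .$$
The sum is locally finite because $w$ is locally bounded. At any point at most $C(d)$ terms of each pair are nonzero, and $\sum_{(\delta,M)}(\delta/M)^\eta<\infty$. For small $c_0$ the field is therefore $\frac12$-Lipschitz, and
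$$\sum_{\delta_\zeta\le\delta}\psi_\zeta\le\delta/8\quad\text{for every }\delta>0.\tag{3.2}$$

Let $y\in\overline{\mathbf P}$ and $|z|\le1$. Add to $y$ the nonzero vectors $\sigma\psi_\zeta(y)\big(e_\zeta+z/(2M_\zeta)\big)$ one at a time, *in order of increasing $\delta_\zeta$*. By (3.2), the point has moved by less than $\delta_\zeta/4$ before the step $\zeta$, so it is still in $B_{\delta_\zeta/2}(\zeta)$. By (3.1), every step ends in $\mathbf P$. Taking $z=0$ proves (i).

For $y=\xi$, some $\zeta$ with the same pair lies within $\delta_\xi/8$ of $\xi$. Then $\psi_\zeta(\xi)/(2M_\zeta)\ge c_0\rho_\xi^{1+\eta}/16\ge3h_\xi$ for small $c$. Varying $z$ shows that $B_{3\sigma h_\xi}(F_\sigma\xi)\subset\mathbf P$. Since $F_\sigma$ is $\frac32$-Lipschitz, the inclusion in (ii) follows.

If $V(x)=0$, then $F_\sigma x=x\in B_{\delta_\xi}(\xi)$. Otherwise take $\zeta$ with $\psi_\zeta(x)>0$ and $\delta_\zeta$ maximal. Then (3.2) gives $F_\sigma x\in B_{\delta_\zeta}(\zeta)$. In both cases $F_\sigma x\in\mathbf N$. ∎

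Each $F_\sigma$ is a bi-Lipschitz bijection of $\mathbb R^d$ with constant $2$. We put
$$W:=1+c^{-1}w^{1+\eta},\qquad\mathbf P^+:=\mathbf P\cup\bigcup_\xi B_{h_\xi}(\xi).$$
Then $W\ge1/h_\xi$ on $B_{h_\xi}(\xi)$, and $F_1(\mathbf P^+)\subset\mathbf P$.

### 3.2 The Microscopic Extension Operator

Put $\tau:=0$ on $\mathbf P$, and $\tau(x):=\min\{1,\inf_\xi|x-\xi|/h_\xi\}$ elsewhere. For $x\notin\mathbf P$ and every $y$,
$$\tau(y)\le\tau(x)+W(x)|x-y|.$$
This is trivial if $\tau(x)=1$, and otherwise follows by choosing $\xi$ nearly optimal for $x$. Since $\tau=0$ on $\partial\mathbf P$, the function $\tau$ is locally Lipschitz with $|\nabla\tau|\le W$. Define
$$
Eu(x):=\int_1^2u\big(x+\lambda\tau(x)V(x)\big)\,d\lambda\ \ \text{ on }\{\tau<\tfrac12\},\qquad
\chi:=(1-3\tau)_+,\qquad\mathcal Eu:=\chi\,Eu,
$$
with $\mathcal Eu:=0$ where $\chi=0$. Clearly $\mathcal Eu=u$ on $\mathbf P$, and $\mathcal E1=\chi$.

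**Lemma 3.2.** *Let $1\le r<s<\infty$ and $\beta_0:=sr/(s-r)$. Then $\mathcal E$ maps $W^{1,s}_{\rm loc}(\mathbf P)$ into $W^{1,r}_{\rm loc}(\mathbb R^d)$. For every bounded open $A$,*
$$
\begin{aligned}
\|\mathcal Eu\|_{L^r(A\setminus\mathbf P)}&\lesssim\|W^{1+\eta}\|_{L^{\beta_0}(A)}\,\|u\|_{L^s(\mathbf N\cap B_1(A))},\\
\|\nabla\mathcal Eu\|_{L^r(A\setminus\mathbf P)}&\lesssim\|W^{1+\eta}\|_{L^{\beta_0}(A)}\,\|u\|_{W^{1,s}(\mathbf N\cap B_1(A))},
\end{aligned}
$$
*with constants independent of $A$.*

*Proof.* Let $K:=\{0<\tau<\frac12\}$. For $x\in K$ and $g\ge0$, Jensen's inequality gives
$$(Eg)^s(x)\le2\int_{\tau(x)}^{2\tau(x)}g^s(F_\sigma x)\,\frac{d\sigma}\sigma .$$
For $\sigma$ in this range there is $\xi$ with $|x-\xi|<\sigma h_\xi$. By Lemma 3.1(ii), the point $y=F_\sigma x$ lies in $\mathbf N$, and $\varrho(y):=\operatorname{dist}(y,\partial\mathbf P)$ satisfies
$$\sigma/W(x)\le\varrho(y)\le|y-x|\le\sigma .$$
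Substituting $y=F_\sigma x$ for each fixed $\sigma$, we obtain
$$
\int_{A\cap K}(W^{-\eta}Eg)^s\lesssim\int_{\mathbf N\cap B_1(A)}g^s(y)\int_{\varrho(y)}^\infty\Big(\frac{\varrho(y)}\sigma\Big)^{\eta s}\frac{d\sigma}\sigma\,dy=\frac1{\eta s}\int_{\mathbf N\cap B_1(A)}g^s .
$$

For $u\in C_c^\infty(\mathbb R^d)$ the function $\mathcal Eu$ is locally Lipschitz. On $K$ we have $|\mathcal Eu|\le E|u|$, and the chain rule gives
$$|\nabla\mathcal Eu|\lesssim W\big(E|u|+E|\nabla u|\big).$$
Since $\partial\mathbf P$ is a null set, Hölder's inequality proves both estimates. The general case follows by cutting off $u$ and by density. ∎

## 4 Construction of Macroscopic Extension Operators

### 4.1 Connectedness: An Estimate along Curves

Fix either $(m,\mu)=(d,1)$, or $m\in(d-1,d)$ and $\mu=d$. For $u\in C_c^\infty(\mathbb R^d)$ put
$$
f:=u\circ F_1,\quad g:=1_{\mathbf P^+}|\nabla f|,\quad J:=\big((g^\mu)^*\big)^{1/\mu}+1_{\mathbf P}|u-f|,\quad H:=\big((W^m)^*\big)^{1/m}\ge1 .
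$$
On $\mathbf P$ we have $|u-f|\le\int_0^1|\nabla u|\circ F_\sigma\,d\sigma$. Lemma 3.1, a change of variables and the maximal theorem therefore give
$$\|J\|_{L^p(\mathbb R^d)}\lesssim\|\nabla u\|_{L^p(\mathbf P)}\qquad\text{for }p>\mu.\tag{4.1}$$

**Lemma 4.1.** *Let $t\ge1$ and $L_0\ge1$. If $x$ and $y$ are joined in $\mathbf P$ by a curve $\Gamma$ of length at most $L_0$, then*
$$|u(x)-u(y)|\lesssim J(x)+J(y)+L_0^{1-1/t}\Big(\int_{B_{2L_0}(x)}H^{d-1}J^t\Big)^{1/t}.$$

*Proof.* We may assume that $\Gamma$ is a simple arc, and it suffices to bound $|f(x)-f(y)|$. Let $\kappa=\kappa(d,m)<2^{-d}$ be small. For $z\in\Gamma\setminus\{x,y\}$, let $\ell=\ell(z)$ be the largest number in $(0,\min\{|z-x|,|z-y|\}]$ such that
$$\ell^m\langle W^m\rangle_{B_\ell(z)}\le\kappa .\tag{4.2}$$
It exists because $W$ is locally bounded, and $\ell<1$ because $W\ge1$. Put $e(z):=\ell\,\langle g^\mu\rangle_{B_\ell(z)}^{1/\mu}$.

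*Step 1.* We find a ball $D_z$ centred at $z$, of radius in $[\ell/8,\ell/2)$, and a number $f_z\in f(\overline{D_z})$, such that
$$|f_z-f_{z'}|\lesssim e(z)+e(z')\tag{4.3}$$
whenever $D_z$ and $D_{z'}$ intersect and neither contains the other.

*Case $m=d$.* Condition (4.2) reads $\int_{B_\ell(z)}W^d\le\kappa|B_1|$, so $\ell$ is $1$-Lipschitz. Every $\xi\in\partial\mathbf P\cap B_{\ell/2}(z)$ has $h_\xi\ge\ell$, since otherwise $B_{h_\xi/2}(\xi)$ alone would contribute $2^{-d}|B_1|$ to the integral. Hence $B_{\ell/2}(z)$ lies in $\mathbf P$ or in some $B_{h_\xi}(\xi)$, and so in $\mathbf P^+$.

Take $D_z:=B_{\ell/8}(z)$ and $f_z:=\langle f\rangle_{D_z}$. If $D_{z'}$ meets $D_z$ and $\ell(z')\le\ell$, then $\ell(z')\ge3\ell/4$ and $D_{z'}\subset B_{\ell/2}(z)$. Poincaré's inequality on this ball gives (4.3).

*Case $m<d$.* By Fubini's theorem and Markov's inequality, there is a sphere $\Sigma$ about $z$, of radius in $[\ell/8,\ell/2)$, such that $f$ is differentiable at almost every point of $\Sigma$ and
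$$\langle W^m\rangle_\Sigma\lesssim\kappa\ell^{-m},\qquad\ell\,\langle g^d\rangle_\Sigma^{1/d}\lesssim e(z).$$
A point $\xi\in\Sigma\cap\partial\mathbf P$ with $h_\xi<\ell$ would give $\langle W^m\rangle_\Sigma\gtrsim\ell^{1-d}h_\xi^{d-1-m}\ge\ell^{-m}$, which is impossible for small $\kappa$. So $\Sigma$ either lies in some $B_{h_\xi}(\xi)$ or misses $\partial\mathbf P$. In the second case it lies in $\mathbf P$, because it is connected and meets $\Gamma$. Thus $\Sigma\subset\mathbf P^+$, and Morrey's inequality in dimension $d-1$ gives $\operatorname{osc}_\Sigma f\lesssim e(z)$.

Let $D_z$ be the ball bounded by $\Sigma$, and let $f_z$ be any value of $f$ on $\Sigma$. If two balls intersect and neither contains the other, then their boundaries intersect. This gives (4.3).

*Step 2.* Consider a compact subarc of $\Gamma\setminus\{x,y\}$ from $x'$ to $y'$. By Besicovitch's theorem and compactness, it has a finite cover by balls $D_z$ with bounded overlap. We pass to a minimal subcover, in which no ball contains another. It contains a chain of distinct balls $D_1\ni x',\dots,D_N\ni y'$ in which consecutive balls intersect.

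Write $z_i,\ell_i,e_i$ for the corresponding quantities. By (4.3),
$$|f_{z_1}-f_{z_N}|\lesssim\sum_ie_i .$$
Since $\Gamma$ has length at least $\ell_i/8$ in $D_i$, we also have $\sum_i\ell_i\lesssim L_0$.

If $\ell_i=|z_i-x|$, then $e_i\lesssim\ell_iJ(x)$. By bounded overlap, only boundedly many such $\ell_i$ lie in each dyadic interval. These terms therefore sum to $\lesssim J(x)$. The same applies to $y$.

For all remaining indices, (4.2) is an equality. On $D_i$ we then have $H\gtrsim1/\ell_i$ and $J\ge e_i/\ell_i$, so
$$\ell_i(e_i/\ell_i)^t\lesssim\int_{D_i}H^{d-1}J^t.$$
Summing over these indices gives
$$\sum e_i\le\Big(\sum\ell_i\Big)^{1-1/t}\Big(\sum\ell_i(e_i/\ell_i)^t\Big)^{1/t}\lesssim L_0^{1-1/t}\Big(\int_{B_{2L_0}(x)}H^{d-1}J^t\Big)^{1/t}.$$

Finally, $\ell_1\le|z_1-x|\le\ell_1/2+|x'-x|$. Hence $D_1$ shrinks to $x$, and $f_{z_1}\to f(x)$, as $x'\to x$. In the same way $f_{z_N}\to f(y)$ as $y'\to y$. ∎

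### 4.2 Extension Controlled by the Stretch Factor

Fix a nonnegative mollifier $\theta\in C_c^\infty(B_1)$ and put
$$\Phi_k:=\theta*1_{G_k},\qquad v:=\sum_ku_k\Phi_k .$$
Then $\sum_k\Phi_k=1$ and $\sum_k|\nabla\Phi_k|\lesssim1$. For $x\in G_j$ it follows that
$$|v(x)-u_j|+|\nabla v(x)|\lesssim\max\big\{|u_k-u_j|:\ G_k\cap B_1(x)\ne\emptyset\big\}.\tag{4.4}$$
Every $k$ in this maximum satisfies $|x_k-x|\le d_j+2$. In particular, for $t\ge1$,
$$|v(x)|^t\lesssim d_j^{\,d}\,(1_{\mathbf P}|u|^t)^*(x).\tag{4.5}$$

*Proof of Theorem 1.5(a).* Choose $\eta$ so small that (1.2) still holds when $\beta$ is replaced by $\beta/(1+\eta)^2$, and make this replacement. Then $W$ and $W^{1+\eta}$ belong to $\mathfrak B^\beta$. By Lemma 2.2, $L\in\mathfrak B^\gamma$.

We claim that for some finite $s\le p$ with $1/s+1/\beta<1/r$, and for all $u\in W^{1,p}(\mathbf P)$,
$$
[1_{\mathbf P}(u-v)]_s+[\nabla v]_s\lesssim R^{-d/p}\|\nabla u\|_{L^p(\mathbf P)},\qquad[v]_s\lesssim R^{-d/p}\|u\|_{L^p(\mathbf P)}.\tag{4.6}
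$$
Given the claim, put
$$\mathcal Uu:=v+\mathcal E(u-v).$$
This is a linear extension operator. Since $sr/(s-r)<\beta$, Lemma 3.2 with $A=B_R$, applied to $u-v$, yields (1.1).

If $p=\infty$, integration along curves and (4.4) give $1_{\mathbf P}|u-v|+|\nabla v|\lesssim L\|\nabla u\|_\infty$. Also $|v|\le\|u\|_\infty$. So (4.6) holds with $s=\gamma$.

Now let $p<\infty$. By density we may take $u\in C_c^\infty(\mathbb R^d)$. Condition (1.2) implies $p_*>1$. It also allows us to choose $t\in(1,p_*)$ such that
$$\frac1s:=\frac1t+\frac1\gamma\Big(1+\frac{d-1}t\Big)<\frac1r-\frac1\beta .$$
If $\beta>d$, take $(m,\mu)=(d,1)$. If $\beta\le d$, then $p_*>1$ forces $\beta>d-1$ and $p>d$, and we take $m\in(d-1,\beta)$ and $\mu=d$. In both cases (4.1) holds, and $H\in\mathfrak B^\beta$ by Lemma 2.1. Define
$$\Lambda:=L^{1+(d-1)/t}\,\big((H^{d-1}J^t)^*\big)^{1/t}.$$

Let $x\in G_j$ and $y'\in B_1(x_j)$, and let $y\in\mathbf P$ satisfy $\operatorname{dist}(y,G_j)<2d_j$. Lemma 4.1 with $L_0=2L(x)$ gives
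$$|u(y)-u(y')|\lesssim J(y)+J(y')+\Lambda(x).$$
Since $H\ge1$, the mean of $J$ over any unit ball in $B_{6L(x)}(x)$ is $\lesssim\Lambda(x)$. We average over $y'$, and then either average over $y\in B_1(x_k)$ or take $y=x$. With (4.4), this gives
$$|\nabla v|\lesssim\Lambda,\qquad1_{\mathbf P}|u-v|\lesssim J+\Lambda .$$

The inequality $t<p_*$ says that $1/\lambda:=(d-1)/\beta+t/p<1$. Hölder's inequality and Lemma 2.1 therefore give
$$[\Lambda]_s\le[L]_\gamma^{1+(d-1)/t}\,\big[(H^{d-1}J^t)^*\big]_\lambda^{1/t}\lesssim[H]_\beta^{(d-1)/t}[J]_p\lesssim[J]_p .$$
With (4.1), this proves the first part of (4.6). The second part follows from (4.5) in the same way, because $d_j^{\,d/t}\le L^{1+(d-1)/t}$ on $G_j$ and $t<p$. ∎

### 4.3 Statistically Harmonic Domains

*Proof of Theorem 1.6.* Here we take $\mathcal Uu:=\mathcal Eu+(1-\chi)v$. Since $\mathcal E1=\chi$,
$$\nabla\mathcal Uu=\sum_k\Phi_k\,\nabla\mathcal E(u-u_k)+(1-\chi)\nabla v .$$
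Put $I_k:=\int_{B_{3d_k}(x_k)}|\nabla\mathcal E(u-u_k)|^r$. The function $\mathcal E(u-u_k)$ has mean $0$ on $B_1(x_k)$ and mean $u_j-u_k$ on $B_1(x_j)$. If $|x_j-x_k|\le2d_k+2$, integration along parallel segments between these balls gives $|u_j-u_k|^r\lesssim d_k^{r-1}I_k$. By (4.4),
$$\int_{B_R}|\nabla\mathcal Uu|^r\lesssim\sum_{k:\ G_k\cap B_{R+1}\ne\emptyset}d_k^{d+r-1}I_k .$$
For these $k$, Lemmas 2.1 and 2.2 give $d_k^b\lesssim R^d$, so $A_k\subset B_{CR}$.

Lemma 3.2 and statistical harmonicity give
$$I_k\lesssim\Big(\int_{A_k}W^{(1+\eta)\beta_0}\Big)^{1-r/s}\Big(\int_{\mathbf P}(1_{A_k}+C_k1_{A_k'})|\nabla u|^s\Big)^{r/s}.$$
With $Y:=\sum_kd_k^{d+r-1}1_{A_k}$, Hölder's inequality for sums yields
$$\int_{B_R}|\nabla\mathcal Uu|^r\lesssim\Big(\int_{B_{CR}}YW^{(1+\eta)\beta_0}\Big)^{1-r/s}\Big(\int_{\mathbf P\cap B_R}(Y+Z)|\nabla u|^s\Big)^{r/s}.$$

By Lemma 2.2 and the separation of $\mathbb X$, a point $x$ lies in at most $C\Delta^*(x)^d$ of the sets $A_k$. Hence $Y\lesssim(\Delta^*)^{2d+r-1}$, and $Y\in\mathfrak B^{b/(2d+r-1)}\subset\mathfrak B^q$. For small $\eta$, the first integral is $\lesssim R^d$ by the assumption on $\beta$. The second is $\lesssim R^{d/q}\|\nabla u\|_{L^p(\mathbf P)}^s$. This proves the gradient estimate in (1.1).

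The other estimate follows from Lemma 3.2 and from (4.5) with $t=r$, since $d/b+r/p<1$. ∎

## 5 Sample Geometries

*Proof of Theorem 1.5(b).* If $p<\infty$, we may assume $\beta>d-1$. Indeed, raising $\beta$ to just above $d-1$ strengthens (A1) and keeps $1/p_*$ as large as we wish. For large $n$ put
$$L=2^n,\quad\varepsilon_1=L^{-\gamma/\beta},\quad\varepsilon=L^{-\frac{\gamma+d-1}{\beta-d+1}},\quad D=L^{\gamma/b},\quad\pi_n=n^{-2}L^{-d-\gamma}.$$
If $p=\infty$, take $\varepsilon=\frac12$ instead. Since $\gamma<b$, we have $D=o(L)$.

*The obstacle.* We build a finely toothed comb that is joined to the rest of $\mathbf P$ only by a long thin pipe.

In each interval $(30i+1,30i+2)\subset(0,L)$, $i\in\mathbb Z$, place $\lfloor1/(4\varepsilon_1)\rfloor$ open intervals of length $\varepsilon_1$ at mutual distance at least $3\varepsilon_1$. Let $\Theta$ be their union, and put
$$
\begin{aligned}
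I&:=\big((-1,0)\times(0,L)^{d-1}\big)\cup\big([0,L)\times\Theta\times(0,L)^{d-2}\big),\\
\Pi_t&:=[-L,-1]\times(L/2-t,L/2+t)^{d-1}.
\end{aligned}
$$
Let $\hat I$ be the closed $\varepsilon_1$-neighbourhood of $I$ in the maximum norm. The obstacle of type $n$ is
$$O:=(\hat I\cup\overline{\Pi_1})\setminus(I\cup\Pi_\varepsilon).$$

All faces of $O$ are parallel to coordinate hyperplanes. In a ball that meets no two faces with opposite normals, $1_O$ is monotone in each coordinate. The boundary is then a $\sqrt d$-Lipschitz graph in a diagonal direction. Faces with opposite normals are at least $\varepsilon_1$ apart, except for the walls of the pipe. Hence
$$w:=1_{B_1(O)}\Big(\frac C{\varepsilon_1}+\frac C{\varepsilon+\operatorname{dist}(\cdot,\text{axis of }\Pi_\varepsilon)}\Big)$$
is a gauge, and $\int w^\beta\lesssim L^d\varepsilon_1^{-\beta}+L\varepsilon^{d-1-\beta}\lesssim L^{d+\gamma}$.

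*The random set.* The *zone* of an obstacle is the ball of radius $KL$ around it, with $K=K(d)$ large. Place the obstacles of the types $n\ge n_0$ at independent Poisson processes of intensities $\pi_n$. Discard an obstacle if its doubled zone meets the doubled zone of another one of the same or a higher type. This has probability at most $C\sum_{n\ge n_0}\pi_n2^{nd}<\frac12$ for large $n_0$. The complement $\mathbf P$ of the surviving obstacles is connected, stationary and mixing.

In each surviving zone, let $\mathbb X$ be a maximal $D$-separated set of points at distance at least $8$ from $O$. Add those points of an independent, uniformly shifted lattice $32\mathbb Z^d$ that have distance at least $32$ from all these zones. The joint law is ergodic. Because of the wide gaps in $\Theta$, we have $\Delta\lesssim D$ in a doubled zone, and $\Delta\lesssim1$ elsewhere.

If the convex set $B_{2d_j}(G_j)$ meets no obstacle, then $S_j\le3$. Each obstacle is met by $\lesssim(L/D)^d$ of these sets. For them $d_j\ge D$ and the inner distances are $\lesssim L$, so $S_j\lesssim L/D$. Up to constants, the three expectations in Assumption 1.4 are therefore bounded by
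$$1+\sum_n\pi_nL^{d+\gamma},\qquad1+\sum_n\pi_nL^dD^b,\qquad1+\sum_n\pi_n(L/D)^{d+a}.$$
By the definition of $\gamma$, each of these sums equals $\sum_nn^{-2}$.

*Failure of the estimate.* Fix $n$. For each obstacle of type $n$ inside $B_R$, let $u=1$ on the comb $I$, and let $u$ decrease linearly to $0$ along the pipe. Put $u=0$ elsewhere. Then $|\nabla u|\lesssim1/L$, and $\nabla u$ is supported on a volume $\lesssim L\varepsilon^{d-1}$ per obstacle.

Any extension must drop from $1$ to $0$ across the coating of every tooth. Each obstacle therefore contributes $\gtrsim L^d\varepsilon_1^{-r}$ to $\int|\nabla\mathcal Uu|^r$. As $R\to\infty$, (1.1) and the ergodic theorem would give
$$\big(\pi_nL^d\varepsilon_1^{-r}\big)^{1/r}\le C(\omega)\,L^{-1}\big(\pi_nL\varepsilon^{d-1}\big)^{1/p}\qquad\text{for all }n\ge n_0 .$$
Comparing the powers of $L$ as $n\to\infty$ yields
$$\frac\gamma\beta-\frac\gamma r\le-1-\frac{\gamma+d-1}{p_*}.$$
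This says that the left side of (1.2) is at most $1/r$, a contradiction. ∎

**Remark 5.1.** With the exponents (1.3), the example also meets the remaining hypotheses of [H, Theorem 1.9].

- It is isotropic cone mixing, with $f(k)\lesssim\sum_{n:\,CD\ge k}\pi_nL^d$ for large $k$. Hence $\sum_kk^{b-1}f(k)<\infty$.
- A Lipschitz graph contains no opposite normals. So every finite $M_t$ is at most $\sqrt d$, and all conditions on $M$ hold.
- Two points of $\mathbf P$ near the centre of a chart are joined in $\mathbf P$ through their coordinatewise maximum, with the axes oriented by the monotonicity above. Choose the centres of the boundary covering as a maximal net whose spacing is half the covering radius. Then the edges between adjacent centres survive in the graph $\mathbb G_{\rm flat}$ of [H], so $\mathbf P$ is locally connected in the sense used there.
- A minimal chain of covering balls along a curve of length $l$ has length $\lesssim l+1$, by bounded overlap of the doubled balls. Shortest graph paths therefore obey the same bounds on the stretch factor as above.

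**Remark 5.2.** For $r>1$, (A1) cannot be dropped from Theorem 1.6. Let $\mathbb X$ be a uniformly shifted lattice $32\mathbb Z^d$. Remove a translate of $[0,1]^{d-1}\times[0,\varepsilon]$ from the middle of each lattice cube, with i.i.d. thicknesses $\varepsilon\in(0,1)$ such that $\mathbb E\,\varepsilon^{1-r}=\infty$.

Then $M$ and $d_k$ are bounded. So are the $C_k$, because $\mathbf P$ is locally a connected union of boxes whose sizes and overlaps are bounded below. Choose $u$ with bounded gradient, equal to $1$ just above and $0$ just below the central part of each slit in $B_{R/2}$, and vanishing outside $B_R$. Every extension satisfies
$$R^{-d}\int_{B_R}|\nabla\mathcal Uu|^r\gtrsim R^{-d}\sum\varepsilon^{1-r}\to\infty,$$
which contradicts (1.1).
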